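\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{asm}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}

\begin{document}
\title{\bf An Exact Spectral Criterion for Infill Estimability of the Regression Slope Under Spatial Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study estimation of $\beta$ in $Y=X\beta+W$ from one realization on a bounded domain of $\R^d$, where the exposure $X$ and the unmeasured confounder $W$ are correlated stationary Gaussian random fields. Datta and Stein gave a sufficient condition for consistent estimability in terms of smoothness and a necessary condition in terms of spectral densities. They conjectured that, for Mat\'ern fields, the slope is estimable on the boundary between the two. We prove the conjecture as a case of an exact criterion. Suppose that confounding vanishes at high frequencies and that the spectral density $f_W$ varies subexponentially. Then $\beta$ is consistently estimable if and only if the integral of $f_X/f_W$ diverges at infinity. No regularity of $f_X$ is needed, and one explicit estimator, which uses no knowledge of the spectra, is consistent whenever the integral diverges. Counterexamples show that the condition on $f_W$ cannot be dropped. For power-law spectra, a version of the estimator attains the minimax rate without tuning. We also classify estimability in the bivariate Mat\'ern model for all smoothness parameters and all dimensions, including the range where confounding grows with frequency. The criterion extends to noisy observations on irregular designs.
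\end{abstract}

\section{Introduction}

An outcome $Y=X\beta+W$ and an exposure $X$ are observed more and more densely in a fixed region. The field $W$ is not observed and may be correlated with $X$. We ask when the slope $\beta$ can be recovered, and whether this requires knowing the covariance of $W$.

Datta and Stein \cite{DS} answered much of the first question for stationary Gaussian random fields (GRFs). Let $\alpha_X$, $\alpha_W$ and $\alpha_{XW}$ be the exponents of the principal irregular terms of the two covariances and the cross-covariance. They proved that regression of discrete Laplacians is consistent if $\alpha_X<\alpha_{XW}$ and $\alpha_X<\alpha_W+d$. For independent fields with regular spectral densities, they proved that no estimator is consistent if $\int f_X/f_W<\infty$. These results do not decide the boundary $\alpha_X=\alpha_W+d$, spectra that are not power laws, or the range $\alpha_{XW}\le\alpha_X$.

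Our main result is that their necessary condition is also sufficient, in the presence of confounding and with unknown spectra. If $f_{XW}/f_X\to0$ at infinity and $f_W$ satisfies a mild regularity condition, then
\begin{equation}\label{eq:main}
\beta\text{ is consistently estimable}\quad\Longleftrightarrow\quad \int_{|\omega|\ge R}\frac{f_X(\omega)}{f_W(\omega)}\,d\omega=\infty\ \text{ for all large }R
\end{equation}
(Theorems \ref{th:suff} and \ref{th:nec}). The spectrum of the exposure is arbitrary, and the two fields may be arbitrarily coherent. A single estimator serves all models in which the integral diverges, however slowly. It is a weighted average of slopes fitted to triples of neighboring Fourier frequencies.

It is natural to hope that the regularity condition could be removed. We show that it cannot. Without it the integral test can give the wrong answer, and there need be no common estimator for models in each of which $\beta$ is estimable (Proposition \ref{prop:sharp}).

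We then give three further results. For power-law spectra our estimator adapts to all three exponents and attains the minimax rate, which is $(\log n)^{-1/2}$ on the boundary (Theorem \ref{th:rate}). An average of Laplacian regressions over many lags reaches the boundary under the local covariance assumptions of \cite{DS}, and after extrapolation it also handles $\alpha_{XW}<\alpha_X$ (Theorem \ref{th:lag}). Finally, we determine all smoothness parameters for which the slope is estimable in the bivariate Mat\'ern model (Corollary \ref{cor:matern}).

\section{Setup and related work}

Let $\calD\subset\R^d$ be bounded with nonempty interior, and let
\[
Y(s)=X(s)\beta+W(s),\qquad s\in\calD,
\]
where $(X,W)$ is a centered stationary GRF. Unless stated otherwise it has a spectral density matrix $F$, with diagonal entries $f_X,f_W$ and off-diagonal entry $f_{XW}$, so that
\begin{equation}\label{eq:bochner}
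\cov\{Z(s+u),Z'(s)\}=\int e^{i\omega^Tu}f_{ZZ'}(\omega)\,d\omega,\qquad Z,Z'\in\{X,W\}.
\end{equation}
We call $\beta$ \emph{consistently estimable} in a family of models if one sequence of functions of the data converges in probability to $\beta$ under every member of the family.

The role of the relative scales of $X$ and $W$ was studied in \cite{paciorek}, and \cite{gilbert} proved consistency of generalized least squares (GLS) when $X$ has non-spatial variation. Without confounding, and with the covariance of $W$ known, estimability depends on whether $X$ lies in the reproducing kernel Hilbert space of $W$ \cite{yu,bolin}. For Gaussian $X$ this is a trace condition \cite{driscoll}. Besides the results quoted above, \cite{DS} settles the Mat\'ern boundary for $d=1$ and integer $\nu_X$, and conjectures the general case. Identifiability from the joint law of the data, a weaker property than infill estimability, is studied for parametric models in \cite{tang}.

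The closest later work is that of Huang \cite{huang}. There the fields are diagonalized by a Laplace-type operator and their eigen-coefficients are observed. In that model, \cite{huang} proves the series analogue of \eqref{eq:main}, boundary included, and derives minimax rates. The estimators offered on the boundary are forms of GLS that use the correct spectral tail, and the boundary for stationary fields on $\R^d$ is listed as open. We treat stationary fields observed at points, whose Fourier coefficients are dependent and aliased, and we do not assume the tail to be known.

Our estimator draws on several established ideas. Frequency-domain weighted least squares is due to Hannan \cite{hannan}. Weights estimated from groups of fixed size appear in \cite{fuller}, and the symmetry that keeps such estimators unbiased appears in \cite{kakwani}. Tapering under infill asymptotics is studied in \cite{stein}. Anderes \cite{anderes} used increments to recover lower-order terms of a covariance. Pillai \cite{pillai} accumulated information over frequencies to settle a different critical case, the Mat\'ern range in dimension four.

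\section{Sufficient conditions for consistent estimability}

\subsection{Notation and assumptions}

We write $|\cdot|$ for the Euclidean norm, $\hat\chi(\xi)=\int\chi(s)e^{-i\xi^Ts}ds$, and $\varpi_\alpha(\omega)=(1+|\omega|)^{-\alpha-d}$. The relation $a\asymp b$ means that $a/b$ is bounded above and below by positive constants. We set $0/0=0$. The spectral density of the part of $W$ that is independent of $X$ is $g=f_W-|f_{XW}|^2/f_X$.

\begin{asm}\label{as:mod}
There are $R_0$, $C_0$ and $\gamma\in(0,1)$ such that
\[
0<f_W(\omega)\le C_0\exp(|\omega-\eta|^\gamma)f_W(\eta)\qquad\text{whenever }|\omega|,|\eta|\ge R_0 .
\]
\end{asm}

\begin{asm}\label{as:conf}
$f_{XW}(\omega)/f_X(\omega)\to0$ as $|\omega|\to\infty$.
\end{asm}

Assumption \ref{as:mod} says that the tail of $f_W$ is a moderate weight, as in \cite{bjorck}. It allows power laws, logarithmic corrections, anisotropic products and stretched exponentials, with arbitrary behavior at low frequencies. Assumption \ref{as:conf} is the identifying condition of \cite{guan}, and no rate is imposed. Some such condition is unavoidable, because $(\beta,W)$ and $(\beta+c,W-cX)$ produce the same data. Put
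\[
\calI=\int_{|\omega|\ge R_0}\frac{f_X(\omega)}{f_W(\omega)}\,d\omega .
\]

After a translation and a change of scale, which preserve the assumptions, $\calD$ contains $[-\pi,\pi]^d$. Let $\calG_n=(2\pi/n)\Z^d\cap[-\pi,\pi]^d$. Fix a smooth probability density $\chi$, compactly supported in $(-\pi,\pi)^d$, such that
\begin{equation}\label{eq:taper}
\sup_\xi\,\exp(|\xi|^{\gamma})\,|\hat\chi(\xi)|<\infty\qquad\text{for every }\gamma<1 .
\end{equation}
Following \cite{ingham}, one can take the density of $\sum_{j\ge3}U_j/(j\log^2j)$, with the $U_j$ independent and uniform on $[-1,1]^d$. Its Fourier transform is a product of factors $\sin(t)/t$, and for large $|\xi|$ at least a constant times $|\xi|/\log^2|\xi|$ of them have modulus at most $1/e$.

\subsection{One estimator for all spectra}

For a field $Z$ and $l\in\Z^d$, define the tapered Fourier coefficient
\[
\tilde Z_l=(2\pi/n)^d\sum_{s\in\calG_n}\chi(s)Z(s)e^{-il^Ts}.
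\]
Let $\calK_n=\{k\in\Z^d:|k|>1,\ |k|_\infty\le n/4\}$ and $\calB_k=\{k-e_1,k,k+e_1\}$, where $e_1,\dots,e_d$ are the coordinate vectors. Regress $Y$ on $X$ within each triple:
\[
A_k=\sum_{l\in\calB_k}|\tilde X_l|^2,\qquad b_k=\frac1{A_k}\sum_{l\in\calB_k}\re\big(\overline{\tilde X_l}\,\tilde Y_l\big),\qquad S_k=\sum_{l\in\calB_k}|\tilde Y_l-b_k\tilde X_l|^2 .
\]
For a constant $\kappa\ge0$, the estimator is
\begin{equation}\label{eq:est}
\hat\beta_n^{(\kappa)}=\frac{\sum_{k\in\calK_n}\lambda_kb_k}{\sum_{k\in\calK_n}\lambda_k},\qquad \lambda_k=\frac{A_k}{S_k+\kappa A_k}.
\end{equation}

\begin{theorem}\label{th:suff}
Suppose that Assumptions \ref{as:mod} and \ref{as:conf} hold and that $\calI=\infty$. Then, for any fixed $\kappa>0$, $\hat\beta_n^{(\kappa)}\to\beta$ in probability as $n\to\infty$.
\end{theorem}

The proofs of all results are collected in the supplementary materials. The variance of $b_k$ is roughly $f_W(k)/f_X(k)$, so the precisions of the local slopes add up to roughly $\calI$. The weight $\lambda_k$ is not a consistent estimate of the precision, but the right order of magnitude is enough. The residual $S_k$ is free of $\beta$ and even in $W$, while $b_k-\beta$ is odd in $W$. Noise in the weights therefore creates no bias by itself. Three complex frequencies leave five real residual degrees of freedom, which gives $1/S_k$ a finite variance. The term $\kappa A_k$ protects against frequencies at which $X$ and $W$ are almost perfectly coherent.

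\subsection{Laplacians at many lags}

The next result needs only local information on the covariance, and it allows $f_{XW}/f_X$ to be unbounded.

\begin{asm}\label{as:loc}
Equation \eqref{eq:bochner} holds for $u\in[-2\pi,2\pi]^d$ with a Hermitian matrix $F$ that need not be nonnegative definite. All entries of $F$ are bounded by a multiple of $\varpi_{\alpha'}$ for some $\alpha'>0$. As $|\omega|\to\infty$,
\[
f_X(\omega)=\{c_X+o(1)\}|\omega|^{-\alpha_X-d},\qquad f_{XW}(\omega)=\sum_{j=1}^qc_j|\omega|^{-\tau_j-d}+o(|\omega|^{-\alpha_X-d}),
\]
where $c_X\neq0$, $q\ge0$ and $0<\tau_j<\alpha_X$.
\end{asm}

Let $\Delta_hZ(s)=\sum_{j=1}^d\{Z(s+he_j)+Z(s-he_j)-2Z(s)\}$. Fix an integer $p$ and write $\prod_{j=1}^q(z-2^{\tau_j})=\sum_{r=0}^q\pi_rz^r$. Define
\[
L_h=\sum_{r=0}^q\pi_r(-\Delta_{2^rh})^p,\qquad Q_{ZZ'}(h)=(2\pi/n)^d\sum_{s\in\calG_n}\chi(s)Z(s)L_hZ'(s).
\]
The combination over $r$ is a Richardson extrapolation that removes the exponents $\tau_j$. With $\calH_n=\{2^j\cdot2\pi/n:\ j\in\Z,\ 1\le2^j\le\sqrt n\}$, set
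\[
\check\beta_n=\frac1{|\calH_n|}\sum_{h\in\calH_n}\frac{Q_{XY}(h)}{Q_{XX}(h)} .
\]

\begin{theorem}\label{th:lag}
Suppose that Assumption \ref{as:loc} holds with $\alpha_X\le\alpha'+d$, and let $2p>\alpha_X$. Then $\check\beta_n\to\beta$ in probability.

In particular, suppose that near the origin each entry of the covariance is the sum of a smooth function, a multiple of $|u|^\alpha$, and a remainder whose derivatives of each order $j\ge0$ are $o(|u|^{\alpha-j})$. Here $\alpha$ is $\alpha_X$, $\alpha_W$ or $\alpha_{XW}$, is not an even integer, and the multiple is nonzero for $X$. If $\alpha_X<\alpha_{XW}$ and $\alpha_X\le\alpha_W+d$, then $\check\beta_n$ with $q=0$, computed on a small enough cube, is consistent.
\end{theorem}

The second part has the hypotheses of Theorems 2 and 3 of \cite{DS}, with the strict inequality $\alpha_X<\alpha_W+d$ relaxed to allow equality. On the boundary each lag carries a bounded amount of information, and the estimator pools about $\log n$ lags.

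\section{Necessary conditions for consistent estimability}

\subsection{Equivalence of measures}

\begin{theorem}\label{th:nec}
Suppose that Assumptions \ref{as:mod} and \ref{as:conf} hold and that $\calI<\infty$. Then the laws of $\{(X(s),Y(s)):s\in\calD\}$ for different values of $\beta$ are equivalent. Hence no estimator of $\beta$ is consistent, even when $F$ is known.
\end{theorem}

Theorems \ref{th:suff} and \ref{th:nec} together prove \eqref{eq:main}. They also show that, under these assumptions, knowing $F$ does not enlarge the set of models in which $\beta$ is estimable. Unlike Theorem 5 of \cite{DS}, Theorem \ref{th:nec} allows $X$ and $W$ to be dependent, and it requires neither regularity of $f_X$ nor a bound on $f_X/f_W$. The regularity conditions on $f_W$ in the two theorems are different, and both cover power laws.

\subsection{The role of regularity}

\begin{proposition}\label{prop:sharp}
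\textup{(a)} Let $X$ and $W$ be independent with $f_X=e^{-2|\omega|}$ and $f_W=e^{-|\omega|}$. The inequality in Assumption \ref{as:mod} holds with $\gamma=1$, and $\calI<\infty$. Yet the laws for different $\beta$ are orthogonal.

\textup{(b)} There are a stationary GRF $X$ and a family of stationary GRFs $W$, independent of $X$, with the following property on $\calD=[-\pi,\pi]$. For each $W$ in the family, $\beta$ is consistently estimable when the law of $W$ is known. No estimator is consistent for the whole family, even from complete paths.
\end{proposition}

Part (a), which rests on the familiar extrapolation of analytic fields, shows that the range $\gamma<1$ is sharp. Part (b) shows that replacing the integral test by an exact orthogonality condition would not give a version of Theorem \ref{th:suff} for all stationary fields. The fields in (b) have discrete spectra. The proof puts a prior on the variances, as in lower bounds for heteroscedastic mean estimation \cite{liang}.

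\section{Theory for common covariance families}

Suppose that $f_X\asymp\varpi_{\alpha_X}$ and $f_W\asymp\varpi_{\alpha_W}$ at high frequencies. This is the case for the Mat\'ern, power exponential, generalized Cauchy and coregionalization models considered in \cite{DS}. Under Assumption \ref{as:conf}, criterion \eqref{eq:main} then reads $\alpha_X\le\alpha_W+d$. The criterion also decides cases that such exponents do not. If $f_X/f_W\asymp|\omega|^{-d}(\log|\omega|)^{-c}$, it reads $c\le1$. For products of one-dimensional Mat\'ern spectra with smoothnesses $\nu_{X,j}$ and $\nu_{W,j}$, it reads $\min_j(\nu_{X,j}-\nu_{W,j})\le1/2$.

\subsection{Mat\'ern covariance}

In the bivariate Mat\'ern model,
\[
f_J(\omega)=\sigma_J(\phi_J^2+|\omega|^2)^{-\nu_J-d/2},\qquad J\in\{X,W,XW\}.
\]
We fix the three smoothnesses, with $2\nu_{XW}\ge\nu_X+\nu_W$, since otherwise nonnegative definiteness forces $\sigma_{XW}=0$. The unknown parameters are $\beta$, $\sigma_X,\sigma_W>0$, $\sigma_{XW}\in\R$ and $\phi_J>0$, subject to $F$ being nonnegative definite.

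\begin{corollary}[Mat\'ern covariance]\label{cor:matern}
Let $\Delta=\nu_X-\nu_W$. If $d\le3$, then $\beta$ is consistently estimable in this family if and only if
\begin{equation}\label{eq:matern}
\nu_X\le\nu_W+d/2\qquad\text{and}\qquad\nu_{XW}\ne\nu_X .
\end{equation}
The same holds for $d\ge4$, except when $\nu_{XW}=\nu_X-1$. In that case $\beta$ is consistently estimable if and only if \eqref{eq:matern} holds and either $d\ge2\Delta+8$, or $\Delta>2$ and $d\ge4\Delta-4$.
\end{corollary}

The case $\nu_X=\nu_W+d/2$ with $\nu_{XW}>\nu_X$ is the conjecture of \cite{DS}. Whenever $\nu_{XW}>\nu_X$ and \eqref{eq:matern} holds, the estimator \eqref{eq:est} is consistent and the smoothnesses need not be known. When $\nu_{XW}<\nu_X$, confounding grows with frequency. The slope is then recovered as a lower-order coefficient of the cross-spectrum of $X$ and $Y$, and our estimators use the smoothnesses. For example, in the parsimonious model $\nu_{XW}=(\nu_X+\nu_W)/2$ with $d\le3$, the slope is estimable exactly when $\nu_X\ne\nu_W$ and $\nu_X\le\nu_W+d/2$.

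\subsection{Rates for power-law spectra}

Fix $M\ge2$ and positive exponents with $\alpha_X<\alpha_{XW}$, $\alpha_X\le\alpha_W+d$ and $2\alpha_{XW}\ge\alpha_X+\alpha_W$. Let $\mathcal C$ consist of all models with $\beta\in\R$ and
\[
M^{-1}\varpi_{\alpha_X}\le f_X\le M\varpi_{\alpha_X},\qquad M^{-1}\varpi_{\alpha_W}\le g\le f_W\le M\varpi_{\alpha_W},\qquad|f_{XW}|\le M\varpi_{\alpha_{XW}} .
\]
Put $\delta_1=\alpha_{XW}-\alpha_X$ and $\delta_2=d+\alpha_W-\alpha_X$. Let $I_n=n^{\delta_2}$ if $\delta_2>0$ and $I_n=\log n$ if $\delta_2=0$.

\begin{theorem}\label{th:rate}
Let $\rho_n=n^{-\delta_1}+I_n^{-1/2}$. Then
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\,\sup_{\mathcal C}P\big(|\hat\beta_n^{(0)}-\beta|>t\rho_n\big)=0 .
\]
Conversely, there is $c>0$ such that, for all large $n$, every estimator $\tilde\beta$ based on $(X,Y)$ on $\calG_n$ satisfies $\sup_{\mathcal C}P(|\tilde\beta-\beta|\ge c\rho_n)\ge1/4$.
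\end{theorem}

The two terms are a confounding bias and a standard error, as in the diagonal model of \cite{huang}. Here they are attained from point data by an estimator that depends on none of the exponents.

\subsection{Covariances with nugget and irregular designs}

Consider finite designs $\mathcal S_N\subset\calD$ such that every point of $[-\pi,\pi]^d$ is within $h_N\to0$ of $\mathcal S_N$. At each design point, $X$ and $Y$ are observed with centered Gaussian errors. The errors are independent of each other and of the fields, and their variances are bounded and do not depend on $\beta$. Set $n=\lfloor\log(1/h_N)\rfloor$. For $s\in\calG_n$ in the support of $\chi$, replace $X(s)$ and $Y(s)$ in \eqref{eq:est} by the averages of the observations within distance $\sqrt{h_N}$ of $s$.

\begin{theorem}\label{th:noise}
Suppose that Assumptions \ref{as:mod} and \ref{as:conf} hold, and that $E\{Z(s)-Z(t)\}^2\le C|s-t|^\epsilon$ for $Z=X,W$ and some $C,\epsilon>0$. If $\calI=\infty$, the resulting estimator is consistent for every fixed $\kappa>0$. If $\calI<\infty$, no estimator is consistent.
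\end{theorem}

\section{Discussion}

Under Assumptions \ref{as:mod} and \ref{as:conf}, one integral decides whether the slope is estimable, and one estimator succeeds whenever any estimator does. Several questions remain. Theorem \ref{th:rate} gives the optimal rate but not the optimal constant, which would presumably need growing frequency blocks and a taper tending to an indicator. We have not constructed confidence intervals or examined finite samples. The estimator in Theorem \ref{th:noise} uses a very coarse grid and is meant only to establish consistency. For Mat\'ern fields with $\nu_{XW}<\nu_X$, we have not treated unknown smoothness.

\newpage
\begin{center}\LARGE Supplementary materials\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand\thesection{S\arabic{section}}
\renewcommand\theequation{S\arabic{equation}}
\renewcommand\thelemma{S\arabic{lemma}}

\section{Main proofs}

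Throughout, $c$ and $C$ are positive constants that do not depend on $n$ or $k$ and may change from line to line, and $n$ is large.

\subsection{Tapered Fourier coefficients}

Write $Z(s)=\int e^{i\omega^Ts}Z(d\omega)$ for the spectral representation, and put $a=f_{WX}/f_X$. Then $W=V+U$, where $V(d\omega)=a(\omega)X(d\omega)$ and $U$ is independent of $X$. The spectral densities of $V$ and $U$ are $|a|^2f_X$ and $g$, and both are at most $f_W$.

Let $m$ equal $f_W$ on $\{|\omega|\ge R_0\}$ and $1$ elsewhere. Then $m$ is integrable, $\calI=\infty$ if and only if $\int f_X/m=\infty$, and
\begin{equation}\label{eq:mod}
m(\omega)\le Ce^{|\omega-\eta|^\gamma}m(\eta)\qquad\text{for all }\omega,\eta .
\end{equation}
It follows that $m(\omega)\ge ce^{-|\omega|^\gamma}$ and $\sum_{k\in\Z^d}m(k)<\infty$. For any function $f$, write $f^{(n)}(\omega)=\sum_{j\in\Z^d}f(\omega+nj)$. The function $m^{(n)}$ satisfies \eqref{eq:mod} with the same constant, and $m^{(n)}(k)\to m(k)$ for each $k$. For $\alpha>0$ we have $\varpi_\alpha^{(n)}\asymp\varpi_\alpha$ on $\Omega_n=[-n/2,n/2]^d$.

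By Poisson summation,
\[
\tilde Z_l=\int\chi_n(l-\omega)Z(d\omega),\qquad\text{where }\chi_n=\hat\chi^{(n)}.
\]
Condition \eqref{eq:taper} gives $|\hat\chi(\xi)|\le C_Ke^{-K|\xi|^\gamma}$ for every $K$. Together with \eqref{eq:mod}, this yields
\begin{equation}\label{eq:chin}
|\chi_n(\xi)|\le C_Ke^{-K\dist(\xi,n\Z^d)^\gamma},\qquad\int|\chi_n(\xi-\omega)|m(\omega)\,d\omega\le Cm^{(n)}(\xi).
\end{equation}
Let $\zeta_l=(1+|l|)^{-3d}$. If $|l|_\infty\le n/3$, then both $l$ and $2l$ are at distance at least $|l|$ from $n\Z^d$. In particular, for every $\omega$, one of $l\pm\omega$ is at distance at least $|l|/2$ from $n\Z^d$. For such $l$ and any fixed $R$, we obtain
\begin{equation}\label{eq:leak}
\sup_{|\omega|\le R}|\chi_n(l-\omega)|\le C_R\,m(l)\zeta_l,\qquad\sup_\omega|\chi_n(l-\omega)\chi_n(l+\omega)|\le C\,m(l)\zeta_l .
\end{equation}

For $k\in\calK_n$, let $x_k\in\R^6$ list the real and imaginary parts of $\tilde X_l/m^{(n)}(k)^{1/2}$ for $l\in\calB_k$. Define $w_k,v_k,u_k$ from $W,V,U$ in the same way, and put $\mu_k=E|x_k|^2$. These vectors are centered and jointly Gaussian, $w_k=v_k+u_k$, and the family $(u_k)$ is independent of the family $(x_k,v_k)$.

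\begin{lemma}\label{lem:cond}
Under the hypotheses of Theorem \ref{th:suff}, the following hold.
\begin{enumerate}
\item[\textup{(C1)}] $\var(\sum_kt_k^Tw_k)\le C\sum_k|t_k|^2$ for all $t_k\in\R^6$, and $\cov(w_k)\succeq cI$.
\item[\textup{(C2)}] For every $\epsilon>0$, $E|v_k|^2\le\epsilon^2\mu_k+C_\epsilon\zeta_k$.
\item[\textup{(C3)}] The second largest eigenvalue of $\cov(x_k)$ is at least $c\mu_k-C\zeta_k$.
\item[\textup{(C4)}] For each $k$, $\mu_k\to\mu_k^\infty\in(0,\infty)$ as $n\to\infty$, and $\sum_k\mu_k^\infty=\infty$.
\end{enumerate}
Property \textup{(C1)} uses only Assumption \ref{as:mod}.
\end{lemma}

\begin{proof}
(C1), upper bound. Each $l$ lies in at most three blocks, and $m^{(n)}(l)\asymp m^{(n)}(k)$ for $l\in\calB_k$. Hence $\sum_kt_k^Tw_k=\re\sum_lz_l\tilde W_l/m^{(n)}(l)^{1/2}$ with $\sum|z_l|^2\le C\sum|t_k|^2$. By the Cauchy--Schwarz inequality, the variance is at most
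\[
\int\Big\{\sum_l|\chi_n(l-\omega)|\Big\}\Big\{\sum_l\frac{|z_l|^2|\chi_n(l-\omega)|}{m^{(n)}(l)}\Big\}f_W(\omega)\,d\omega .
\]
The indices $l$ are distinct modulo $n$, so the first sum is at most $\sum_{l\in\Z^d}|\hat\chi(l-\omega)|\le C$. Next, $\int|\chi_n(l-\omega)|f_W(\omega)d\omega\le Cm^{(n)}(l)$, by \eqref{eq:chin} on $|\omega|\ge R_0$ and by \eqref{eq:leak} on $|\omega|<R_0$. This proves the upper bound.

(C1), lower bound. For a unit vector $z\in\mathbb C^3$, we have $\var(\re\sum_{l\in\calB_k}z_l\tilde W_l)=\int|P|^2f_W$, where
\[
P(\omega)=\frac12\sum_{l\in\calB_k}\{z_l\chi_n(l-\omega)+\bar z_l\chi_n(-l-\omega)\}.
\]
A nontrivial combination of distinct translates of $\hat\chi$ is the Fourier transform of $\chi$ times a nonzero trigonometric polynomial. It is therefore a nonzero entire function and cannot vanish on an open set.

As $|k|\to\infty$ with $k\in\calK_n$, we have $P(\omega)=\frac12\sum_lz_l\hat\chi(l-\omega)+o(1)$ uniformly on $|\omega-k|\le1$, by \eqref{eq:taper} and \eqref{eq:chin}. Compactness of the unit sphere then gives $k_0>R_0+1$ such that $\int_{|\omega-k|\le1}|P|^2\ge c$ for $|k|\ge k_0$. The function $P$ is $n\Z^d$-periodic, and $f_W=m$ on all translates of this ball by $n\Z^d$. Summing over the translates gives $\int|P|^2f_W\ge cm^{(n)}(k)$.

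For each of the finitely many $k$ with $1<|k|<k_0$, the matrix $\cov(w_k)$ converges as $n\to\infty$ to the matrix obtained by replacing $\chi_n$ with $\hat\chi$ and $m^{(n)}$ with $m$. The limit is positive definite, because the six points of $\calB_k\cup(-\calB_k)$ are distinct and $f_W>0$ on an open set.

(C2). Choose $R$ such that $|a|\le\epsilon$ for $|\omega|>R$. Then
\[
E|\tilde V_l|^2\le\epsilon^2E|\tilde X_l|^2+\sup_{|\omega|\le R}|\chi_n(l-\omega)|^2\int f_W ,
\]
and \eqref{eq:leak} applies.

(C3). Some $l\in\calB_k$ has $E|\tilde X_l|^2\ge\mu_km^{(n)}(k)/3$. The covariance matrix of the real and imaginary parts of $\tilde X_l$ has eigenvalues $(E|\tilde X_l|^2\pm|E\tilde X_l^2|)/2$. By \eqref{eq:leak},
\[
|E\tilde X_l^2|=\Big|\int\chi_n(l-\omega)\chi_n(l+\omega)f_X(\omega)\,d\omega\Big|\le Cm(l)\zeta_l .
\]
The claim follows from eigenvalue interlacing.

(C4). By dominated convergence, $\mu_k^\infty=m(k)^{-1}\sum_{l\in\calB_k}\int|\hat\chi(l-\omega)|^2f_X(\omega)d\omega$. This is positive, since $\int f_X>0$ and $\hat\chi\ne0$ almost everywhere. By \eqref{eq:mod},
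\[
\sum_{k\in\Z^d}\frac{|\hat\chi(k-\omega)|^2}{m(k)}\ge\frac c{m(\omega)}\sum_{k\in\Z^d}|\hat\chi(k-\omega)|^2e^{-|k-\omega|^\gamma}.
\]
The last sum is continuous and periodic in $\omega$. It is positive, because the numbers $\hat\chi(k-\omega)$ are the Fourier coefficients of the nonzero function $\chi(s)e^{i\omega^Ts}$ on $[-\pi,\pi]^d$. Thus $\sum_{k\in\Z^d}\mu_k^\infty\ge c\int f_X/m=\infty$, and omitting $|k|\le1$ does not affect divergence.
\end{proof}

\subsection{Proofs of estimability}

The next lemma handles the dependence between blocks. For its scalar form see \cite{beigi}.

\begin{lemma}\label{lem:var}
Let $(u_k)$ be finitely many centered jointly Gaussian vectors with $\cov(u_k)\succeq cI$ and $\var(\sum t_k^Tu_k)\le C\sum|t_k|^2$. Then $\var\{\sum\varphi_k(u_k)\}\le(C/c)\sum\var\varphi_k(u_k)$ for all square-integrable $\varphi_k(u_k)$.
\end{lemma}

\begin{proof}
Let $H_k$ be the span of the coordinates of $u_k$, let $H=\sum H_k$, and let $P_k$ be the orthogonal projection of $H$ onto $H_k$. The summation map $\Sigma:\bigoplus H_k\to H$ has $\|\Sigma\|^2\le C/c$, so $\sum P_k=\Sigma\Sigma^*\preceq(C/c)I$. Identify the $j$th Wiener chaos, $j\ge1$, with the symmetric tensors in $H^{\otimes j}$. On it, $E(\cdot\mid u_k)$ acts as $P_k^{\otimes j}$ \cite[Chapter 4]{janson}, and $P_k^{\otimes j}\preceq P_k\otimes I^{\otimes(j-1)}$. Hence $\sum_kE(\cdot\mid u_k)\preceq(C/c)I$ on centered random variables. This operator is $\Sigma'\Sigma'^*$, where $\Sigma'$ is the summation map on centered functions of the individual $u_k$. So $\|\Sigma'\|^2\le C/c$, which is the claim.
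\end{proof}

For $x,w\in\R^6$ with $x\ne0$, let $w^\perp$ be the component of $w$ orthogonal to $x$. Directly from \eqref{eq:est},
\[
\hat\beta_n^{(\kappa)}-\beta=\frac{\sum T_k}{\sum\lambda_k},\qquad T_k=T(x_k,w_k),\qquad T(x,w)=\frac{x^Tw}{|w^\perp|^2+\kappa|x|^2},
\]
and $\lambda_k=|x_k|^2/(|w_k^\perp|^2+\kappa|x_k|^2)$.

\begin{lemma}\label{lem:numden}
Let $\kappa\ge0$ and assume \textup{(C1)}. Put $J_n=\sum_{k\in\calK_n}\mu_k/(1+\kappa\mu_k)$.

\textup{(a)} $P(\sum\lambda_k<t^2J_n/2)\le C\sqrt t$ for $0<t<1$.

\textup{(b)} If $\cov(u_k)\succeq c'I$ for all $k$ in a set $\mathcal A\subset\calK_n$, then
\[
E\Big|\sum_{k\in\mathcal A}T_k\Big|\le C\sum_{k\in\mathcal A}(\mu_kE|v_k|^2)^{1/2}+C\Big(\sum_{k\in\mathcal A}\mu_k\Big)^{1/2},
\]
where $C$ depends only on $c'$ and the constants in \textup{(C1)}.
\end{lemma}

\begin{proof}
(a) The largest eigenvalue of $\cov(x_k)$ is at least $\mu_k/6$, so
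\begin{equation}\label{eq:small}
P(|x_k|^2<t\mu_k)\le C\sqrt t .
\end{equation}
Also $P(|w_k|^2>1/t)\le Ct$. Outside these two events, $\lambda_k\ge t^2\mu_k/(1+\kappa\mu_k)$. So if $\sum\lambda_k<t^2J_n/2$, the indices at which one of the events occurs contribute more than half of $J_n$. By Markov's inequality this has probability at most $C\sqrt t$.

(b) Fix $x\ne0$ and $v$, and let $u\sim N(0,\Gamma)$ with $c'I\preceq\Gamma\preceq CI$. The density of $u$ is bounded by a constant times the $N(0,CI)$ density. Under the latter law, the components parallel and orthogonal to $x$ are independent. Since $|z|^{-4}$ is locally integrable in $\R^5$, the mean of $|(v+u)^\perp|^{-4}$ under that law is bounded uniformly in $v$. Therefore
\begin{equation}\label{eq:T2}
E\,T(x,v+u)^2\le C|x|^2(1+|v|^2).
\end{equation}
Let $\varphi(v)=E\,T(x,v+u)$. As $T(x,\cdot)$ is odd, $\varphi(0)=0$. Differentiating the Gaussian density gives $\nabla\varphi(v)=E\{T(x,v+u)\Gamma^{-1}u\}$, which has norm at most $C|x|$ for $|v|\le1$, by \eqref{eq:T2}. For $|v|>1$, \eqref{eq:T2} bounds $\varphi$ directly. In both cases $|\varphi(v)|\le C|x||v|$.

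Now condition on all the $(x_k,v_k)$. The conditional mean of $\sum_{\mathcal A}T_k$ is at most $C\sum_{\mathcal A}|x_k||v_k|$ in absolute value. The upper bound in (C1) passes from $(w_k)$ to $(u_k)$ by independence. So Lemma \ref{lem:var} and \eqref{eq:T2} bound the conditional variance by $C\sum_{\mathcal A}|x_k|^2(1+|v_k|^2)$. Finally, $E|v_k|^2\le E|w_k|^2\le C$, so $E|x_k|^2|v_k|^2\le C\mu_k$ by Gaussianity. Taking expectations proves (b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:suff}}]
We use only (C1)--(C4) and the joint Gaussian structure stated before Lemma \ref{lem:cond}. By (C4) and Fatou's lemma, $J_n\to\infty$. By Lemma \ref{lem:numden}(a), it suffices to show that $\sum T_k=o_p(J_n)$.

Let $c_1$ be the lower constant in (C1). Fix $R\ge1$, and then $\epsilon>0$ with $\epsilon^2R\le c_1/4$. Choose $k_1$ so large that, for $|k|\ge k_1$, we have $C_\epsilon\zeta_k\le c_1/4$, and the bound in (C3) is at least $c\mu_k/2$ whenever $\mu_k\ge1$. We split the indices into three sets. The constants $C$ below do not depend on $R$ or $\epsilon$.

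\emph{Indices with $|k|<k_1$.} There are finitely many. For each, $|T_k|\le|w_k|/(\kappa|x_k|)=O_p(1)$, by (C4) and \eqref{eq:small}. Their sum is $o_p(J_n)$.

\emph{Indices with $|k|\ge k_1$ and $\mu_k>R$.} By (C3), $|x_k|^2$ is at least $c\mu_k$ times a $\chi^2_2$ variable, so $E|x_k|^{-3/2}\le C\mu_k^{-3/4}$. H\"older's inequality gives
\[
E|T_k|\le\kappa^{-1}(E|w_k|^3)^{1/3}(E|x_k|^{-3/2})^{2/3}\le CR^{-1/2}.
\]
There are at most $(1+\kappa)J_n$ such indices, so their sum has $L^1$ norm at most $CR^{-1/2}J_n$.

\emph{Indices with $|k|\ge k_1$ and $\mu_k\le R$.} By (C2), $E|v_k|^2\le c_1/2$. Hence $\cov(u_k)=\cov(w_k)-\cov(v_k)\succeq(c_1/2)I$. Over these indices $\sum\mu_k\le CRJ_n$, and $\sum\zeta_k^{1/2}<\infty$. By Lemma \ref{lem:numden}(b) and (C2), their sum has $L^1$ norm at most $C\epsilon RJ_n+C_{\epsilon,R}(1+J_n^{1/2})$.

For every $t>0$ we conclude that $\limsup P(|\sum T_k|>tJ_n)\le C(R^{-1/2}+\epsilon R)/t$. Let $\epsilon\to0$ and then $R\to\infty$.
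\end{proof}

\subsection{Proofs of equivalence}

We use the Amrein--Berthier inequality \cite{AB}. If $K,E\subset\R^d$ have finite measure, there is a constant $C$ such that $\int|\hat\varphi|^2\le C\int_{E^c}|\hat\varphi|^2$ for every $\varphi\in L^2(\R^d)$ that vanishes outside $K$.

\begin{lemma}\label{lem:KL}
Let $m$ be positive and integrable and satisfy \eqref{eq:mod}. Suppose that $g\ge cm$ outside a set $E$ of finite measure. For every finite $S\subset\calD$, the Kullback--Leibler divergence between the laws of $(X_S,Y_S)$ under $\beta$ and $\beta'$ is at most $C(\beta-\beta')^2\int f_X/m$. The constant depends only on $m$, $c$, $E$ and $\calD$.
\end{lemma}

\begin{proof}
Assume $\int f_X/m<\infty$. For $t\in\R^S$, let $P(\omega)=\sum_{s\in S}t_se^{i\omega^Ts}$. For every $\xi$, the function $P(\omega)\hat\chi(\omega-\xi)$ is the Fourier transform of a function supported in the bounded set $[-\pi,\pi]^d-\overline\calD$. So
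\[
\int|P(\omega)|^2|\hat\chi(\omega-\xi)|^2d\omega\le C\int_{E^c}|P(\omega)|^2|\hat\chi(\omega-\xi)|^2d\omega ,
\]
with $C$ independent of $\xi$, $t$ and $S$. Multiply by $m(\xi)$ and integrate over $\xi$. By \eqref{eq:taper} and \eqref{eq:mod}, $\int|\hat\chi(\omega-\xi)|^2m(\xi)d\xi\asymp m(\omega)$. Hence
\begin{equation}\label{eq:AB}
\int|P|^2m\le C\int_{E^c}|P|^2m\le C\var(t^TU_S).
\end{equation}

Let $\theta$ be the convolution of $\chi$ with the indicator of a large cube. Then $\theta=1$ on $\calD$ and $|\hat\theta|\le C|\hat\chi|$. Put $G(\omega)=\int\theta(s)X(s)e^{-i\omega^Ts}ds$ and $N^2=\int|G|^2/m$. By \eqref{eq:mod},
\[
EN^2=\iint\frac{|\hat\theta(\omega-\eta)|^2}{m(\omega)}f_X(\eta)\,d\eta\,d\omega\le C\int\frac{f_X}m .
\]
Since $m$ is integrable, $\int(E|G(\omega)|^2)^{1/2}d\omega<\infty$. Fourier inversion in mean square then gives $t^TX_S=(2\pi)^{-d}\int PG$. By the Cauchy--Schwarz inequality and \eqref{eq:AB}, almost surely $(t^TX_S)^2\le CN^2\var(t^TU_S)$ for all $t$. That is, $X_S^T\cov(U_S)^{-1}X_S\le CN^2$.

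Given $(X_S,V_S)$, the vector $Y_S$ is normal with mean $\beta X_S+V_S$ and covariance $\cov(U_S)$. So the divergence between the laws of $(X_S,V_S,Y_S)$ is at most $C(\beta-\beta')^2EN^2$. Dropping $V_S$ cannot increase it.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:nec}}]
Choose $R\ge R_0$ such that $|a|\le1$ for $|\omega|>R$, and let $E=\{|\omega|\le R\}\cup\{f_X>m/2\}$. This set has finite measure because $\int f_X/m<\infty$. Outside $E$, $g=m-|a|^2f_X\ge m/2$. By Lemma \ref{lem:KL}, the divergences in both directions are bounded uniformly over finite $S$. The divergence between the laws of the paths is the supremum over $S$, so the laws are equivalent. A consistent estimator would have a subsequence converging almost surely to $\beta$ under one law and to $\beta'$ under the other, which is impossible.
\end{proof}

\section{Remaining proofs}

\subsection{Laplacians at many lags}

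The operator $L_h$ has Fourier multiplier $\psi(h\omega)$, where
\[
\psi(\xi)=\sum_{r=0}^q\pi_r\psi_0(2^r\xi),\qquad\psi_0(\xi)=\Big\{4\sum_{j=1}^d\sin^2(\xi_j/2)\Big\}^p .
\]
Thus $|\psi(\xi)|\le C\min(1,|\xi|^{2p})$. For $0<\tau<2p$,
\[
\Theta(\tau):=\int\psi(\xi)|\xi|^{-\tau-d}d\xi=\prod_{j=1}^q(2^\tau-2^{\tau_j})\int\psi_0(\xi)|\xi|^{-\tau-d}d\xi ,
\]
which vanishes exactly at the $\tau_j$.

\begin{lemma}\label{lem:Q}
Let $(Z,Z')$ be a centered stationary GRF whose covariance has the form \eqref{eq:bochner} on $[-2\pi,2\pi]^d$. Suppose that $|f_Z|\le C\varpi_\alpha$ and $|f_{Z'}|\le C\varpi_{\alpha'}$ with $\alpha,\alpha'>0$, that $f_{ZZ'}$ is bounded, and that as $|\omega|\to\infty$,
\[
f_{ZZ'}(\omega)=\sum_{j=1}^qc_j|\omega|^{-\tau_j-d}+\{b+o(1)\}|\omega|^{-\tau-d},\qquad0<\tau_j<\tau,\quad 0<\tau<2p .
\]
\begin{enumerate}
\item[\textup{(a)}] $EQ_{ZZ'}(h)=h^\tau\{b\,\Theta(\tau)+o(1)\}$ uniformly over $h\in\calH_n$.
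\item[\textup{(b)}] If $2\tau\le\alpha+\alpha'+d$ and $|t_h|\le Ch^{-\tau}$, then $\var\{\sum_{h\in\calH_n}t_hQ_{ZZ'}(h)\}\le C\log n$.
\item[\textup{(c)}] If $2\tau<\alpha+\alpha'+d$, then $\var\{h^{-\tau}Q_{ZZ'}(h)\}\le Ch^{2\epsilon}$ for some $\epsilon>0$.
\end{enumerate}
Consequently, if $2\tau\le\alpha+\alpha'+d$, the average of $Q_{ZZ'}(h)/\{h^\tau\Theta(\tau)\}$ over $\calH_n$ is a consistent estimator of $b$, with variance $O(1/\log n)$.
\end{lemma}

\begin{proof}
For large $n$, all locations used by $Q_{ZZ'}(h)$ lie in $[-\pi,\pi]^d$.

(a) We have $EQ_{ZZ'}(h)=\chi_n(0)\int\psi(h\omega)f_{ZZ'}(\omega)d\omega$ and $\chi_n(0)\to1$. Since $\Theta(\tau_j)=0$, we may subtract $\sum c_j|\omega|^{-\tau_j-d}$ from $f_{ZZ'}$. What remains is $|\omega|^{-\tau-d}$ times a bounded function that tends to $b$ at infinity. Substitute $\xi=h\omega$ and use dominated convergence, noting that $h\le2\pi/\sqrt n$.

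(b) For centered jointly Gaussian vectors $\xi,\xi'$, we have $\var(\xi^T\xi')\le2\operatorname{tr}\{\cov(\xi)\cov(\xi')\}$. To see this, write $\xi=A\varepsilon$ and $\xi'=B\varepsilon$ with $\varepsilon$ standard normal, and bound the Frobenius norm of the symmetric part of $A^TB$ by that of $A^TB$. With the $n\Z^d$-periodic function $\Psi(\eta)=\sum_ht_h\psi(h\eta)$, this gives
\begin{align}
\var\Big\{\sum_ht_hQ_{ZZ'}(h)\Big\}&\le2\iint|\chi_n(\omega+\eta)|^2|\Psi(\eta)|^2|f_Z(\omega)f_{Z'}(\eta)|\,d\omega\,d\eta\nonumber\\
&\le C\int_{\Omega_n}|\Psi|^2\varpi_\alpha\varpi_{\alpha'} .\label{eq:varQ}
\end{align}
The second line uses \eqref{eq:chin} with $m=\varpi_\alpha$, and then folds $\eta$ into $\Omega_n$. The lags are dyadic and $0<\tau<2p$, so $|\Psi(\eta)|\le C\sum_hh^{-\tau}\min(1,|h\eta|^{2p})\le C|\eta|^\tau$. The last integrand in \eqref{eq:varQ} is therefore at most $C(1+|\eta|)^{-d}$.

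(c) Use \eqref{eq:varQ} with $|\psi(h\eta)|\le C|h\eta|^{\tau+\epsilon}$, where $\tau+\epsilon\le2p$ and $2\tau+2\epsilon<\alpha+\alpha'+d$.

The final statement follows from (a) and (b), since $|\calH_n|\asymp\log n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lag}}]
The error $\check\beta_n-\beta$ is the average of $Q_{XW}(h)/Q_{XX}(h)$. Apply Lemma \ref{lem:Q} with $\tau=\alpha_X$ to the pairs $(X,X)$ and $(X,W)$. By (a), $q_h=EQ_{XX}(h)$ satisfies $|q_h|\asymp h^{\alpha_X}$, and $EQ_{XW}(h)=o(h^{\alpha_X})$. By (b), the average of $Q_{XW}(h)/q_h$ has variance $O(1/\log n)$, so it tends to zero in probability. By (b) again, each of its terms has second moment $O(\log n)$. By (c), $\max_h|Q_{XX}(h)/q_h-1|=O_p(n^{-\epsilon/2})$. Replacing $q_h$ by $Q_{XX}(h)$ thus changes the average by $O_p(n^{-\epsilon/2}\sqrt{\log n})$. This proves the first part.

For the second part, multiply the covariance by a smooth radial cutoff that has small support and equals one near the origin. Let $F$ be the Fourier transform of the product, normalized as in \eqref{eq:bochner}. The smooth terms contribute rapidly decreasing functions. The term $|u|^\alpha$ contributes $\{c_\alpha+o(1)\}|\omega|^{-\alpha-d}$, where $c_\alpha\ne0$ because $\alpha$ is not an even integer. Split the remainder with a smooth cutoff at radius $1/|\omega|$. The inner part has $L^1$ norm $o(|\omega|^{-\alpha-d})$. For the outer part, integrating by parts $2j>\alpha+d$ times gives the same bound on its Fourier transform at $\omega$. After rescaling, Assumption \ref{as:loc} holds with $q=0$ and $\alpha'=\min(\alpha_X,\alpha_W)$.
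\end{proof}

\subsection{Proofs for specific covariance families}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:matern}}]
Let $\delta=\nu_X-\nu_{XW}$, so that $2\delta\le\Delta$. If $\Delta>d/2$, take $\sigma_{XW}=0$ and apply Theorem \ref{th:nec}. From now on $\Delta\le d/2$.

If $\delta<0$, Theorem \ref{th:suff} applies. If $\delta>0$ is not an integer, expand $f_{XW}$ in powers of $|\omega|^{-2}$. Theorem \ref{th:lag} then applies with $\alpha'=2\nu_W$ and the exponents $2\nu_{XW}+2j$, $0\le j<\delta$.

If $\delta=0$, then $\Delta\ge0$, so $c^2f_X<f_W$ for small $c>0$. The two models with $f_{XW}=\pm cf_X$ and $\beta=\mp c$ both have $f_{XY}=0$ and $f_Y=f_W-c^2f_X$. They give the same law, so $\beta$ is not estimable.

It remains to treat positive integers $\delta$. Then $d\ge2\Delta\ge4\delta\ge4$, so the proof for $d\le3$ is complete. Write $P=\nu_X+d/2$ and $t=\phi_X^2+|\omega|^2$, so that
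\[
f_X=\sigma_Xt^{-P},\qquad f_{XW}=\sigma_{XW}(t+z)^{\delta-P},\qquad f_W=\sigma_W(t+y)^{\Delta-P}
\]
for some $z,y>-\phi_X^2$. As $d\ge4$, Lemma \ref{lem:Q} gives consistent estimators of the first two coefficients of $f_X$ in powers of $|\omega|^{-2}$, and hence of $\sigma_X$ and $\phi_X$. Coefficients in powers of $t^{-1}$ are polynomials in $\phi_X^2$ and the coefficients in powers of $|\omega|^{-2}$ up to the same order. So we may work with $t$. We have
\[
f_{XY}=t^{\delta-P}\sum_{j\ge0}d_jt^{-j},\qquad d_j=\sigma_{XW}\binom{\delta-P}jz^j+\beta\sigma_X1\{j=\delta\},
\]
and none of the binomial coefficients is zero. By Lemma \ref{lem:Q}, $d_j$ is consistently estimable if $4(j-\delta)\le d-2\Delta$. Likewise, the coefficient of $t^{\Delta-P-j}$ in $f_Y=f_W+2\beta f_{XW}+\beta^2f_X$ is consistently estimable for real $j$ with $4j\le d$.

Take $p>\nu_X$ in the estimator $\hat d_0$. If $\sigma_{XW}=0$, then $EQ_{XY}(h)=O(h^{2\nu_X})$, so $\hat d_0=O_p\{(\log n)^{-1/2}\}$. Comparing $|\hat d_0|$ with $(\log n)^{-1/4}$ therefore decides consistently whether $\sigma_{XW}=0$. If it is zero, we use \eqref{eq:est}. If it is not, $\beta$ is a continuous function of estimable coefficients in each of the following cases.
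\begin{itemize}
\item $\delta\ge2$. The coefficients $d_0$, $d_1$ and $d_\delta$ give $\sigma_{XW}$, $z$ and $\beta$ in turn.
\item $\delta=1$ and $d\ge2\Delta+8$. The coefficients $d_0$, $d_3$ and $d_1$ give $\sigma_{XW}$, $z$ and $\beta$ in turn.
\item $\delta=1$, $\Delta>2$ and $d\ge4\Delta-4$. The coefficients of $f_Y$ with $j=0$ and $j=1$ give $\sigma_W$ and $y$, which determine $f_W$. The one with $j=\Delta-1$ then gives $2\beta\sigma_{XW}$, and $d_0=\sigma_{XW}$.
\end{itemize}

In the remaining case, $\delta=1$, $d<2\Delta+8$, and either $\Delta=2$ or $d<4\Delta-4$. Take $\sigma_X=\sigma_W=\phi_X=1$, a small $\sigma_{XW}=\sigma>0$, and two models with
\[
z=\pm\tfrac12,\qquad\beta=(P-1)\sigma z,\qquad y=\frac{2\beta\sigma}{P-2}\,1\{\Delta=2\}.
\]
Their slopes differ. For small $\sigma$ both are valid, and both spectral matrices $F_\pm$ of $(X,Y)$ lie between positive multiples of $\Phi=\operatorname{diag}(\varpi_{2\nu_X},\varpi_{2\nu_W})$. For such matrices, Theorem 4 of \cite{DS}, with the comparison functions from the proof of Corollary 1 there, gives equivalence on $\calD$ provided that
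\begin{equation}\label{eq:HS}
\int\|\Phi^{-1/2}(F_+-F_-)\Phi^{-1/2}\|^2<\infty .
\end{equation}
The $(1,1)$ entry of the normalized difference is zero. The two models have the same $d_0$ and $d_2$, and both have $d_1=0$. So the off-diagonal entry is $O(|\omega|^{-4-\Delta})$, which is square integrable as $d<2\Delta+8$. If $\Delta>2$, the $(2,2)$ entry is $O(|\omega|^{2-2\Delta})$, which is square integrable as $d<4\Delta-4$. If $\Delta=2$, then
\[
t^{P-2}f_Y=(1+y/t)^{2-P}+2\beta\sigma t^{-1}(1+z/t)^{1-P}+\beta^2t^{-2}.
\]
Changing the signs of $(z,\beta,y)$ changes only the odd powers of $t^{-1}$, and the coefficient of $t^{-1}$ is zero by the choice of $y$. So the $(2,2)$ entry is $O(|\omega|^{-6})$, which is square integrable as $d<12$. Thus \eqref{eq:HS} holds and $\beta$ is not estimable.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:rate}}]
\emph{Upper bound.} Normalize the blocks with $m=\varpi_{\alpha_W}$, and apply (C1) to a field with spectral density $m$. Since $m/M\le g\le f_W\le Mm$, we obtain (C1) and $\cov(u_k)\succeq cI$ uniformly over $\mathcal C$. For $\alpha>0$ and $l\in\Omega_n$, we have $\int|\chi_n(l-\omega)|^2\varpi_\alpha(\omega)d\omega\asymp\varpi_\alpha(l)$. The upper bound here is \eqref{eq:chin}, and the lower bound comes from the unit ball around $l$. Also $|a|^2f_X\le M^3\varpi_{\alpha_X+2\delta_1}$. Hence
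\[
\mu_k\asymp|k|^{\delta_2-d},\qquad E|v_k|^2\le C|k|^{-2\delta_1}\mu_k,\qquad J_n=\sum\mu_k\asymp I_n .
\]
Lemma \ref{lem:numden}(b), with $\kappa=0$ and $\mathcal A=\calK_n$, gives
\[
E\Big|\sum T_k\Big|\le C\sum_{k\in\calK_n}|k|^{\delta_2-\delta_1-d}+CI_n^{1/2}\le C\rho_nI_n .
\]
Indeed, the sum has order $n^{\delta_2-\delta_1}$, $\log n$ or $1$ according as $\delta_2$ is greater than, equal to or less than $\delta_1$. Lemma \ref{lem:numden}(a) completes the upper bound.

\emph{Lower bound.} The law of the data on $\calG_n$ depends on the spectral matrix of $(X,Y)$ only through its periodization. Take the base model $\beta=0$, $f_X=\varpi_{\alpha_X}$, $f_W=\varpi_{\alpha_W}$, $f_{XW}=0$. Let $f^*=f_X^{(n)}1_{\Omega_n}$. Then $f^*$ and $f_X$ have the same periodization, and $f^*\le Cf_X$.

First change only the slope, to $\beta=cI_n^{-1/2}$. Replacing $f_X$ by $f^*$ alters neither law on the grid. By Lemma \ref{lem:KL}, the divergence between the two laws is at most $C\beta^2\int f^*/f_W\le Cc^2$. For small $c$, Pinsker's inequality bounds their total variation distance by $1/2$.

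Next take $\beta=cn^{-\delta_1}$ and $f_{XW}=-\beta f^*$, and replace $f_W$ by $\varpi_{\alpha_W}+\beta^2f^*$. The periodized spectral matrix of $(X,Y)$ is then exactly that of the base model. Moreover, $\beta f^*\le Cc\,\varpi_{\alpha_{XW}}$ and $\beta^2f^*\le Cc^2\varpi_{\alpha_X+2\delta_1}\le Cc^2\varpi_{\alpha_W}$. So this model belongs to $\mathcal C$ for small $c$.

For each of the two pairs, any estimator errs by at least $\beta/2$ with probability at least $1/4$ under one of the two models. Use the pair with the larger $\beta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:noise}}]
If $\calI<\infty$, the laws of the paths are equivalent by Theorem \ref{th:nec}. They remain equivalent after adjoining independent errors whose law does not depend on $\beta$. So no estimator is consistent.

Let $\calI=\infty$. Write bars for local averages, and $\bar\varepsilon_X,\bar\varepsilon_Y$ for the averaged errors. The estimator is \eqref{eq:est} with $X$, $V$ and $U$ replaced by
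\[
X'=\bar X+\bar\varepsilon_X,\qquad V'=\bar V+\bar\varepsilon_Y-\beta\bar\varepsilon_X,\qquad U'=\bar U .
\]
These are centered and jointly Gaussian, and $U'$ is independent of $(X',V')$. The fields $U$ and $V$ inherit the H\"older bound from $W$. By comparing volumes, each averaging ball contains at least $ch_N^{-d/2}$ design points. So at each grid point, each primed variable is within $Ch_N^c\le Ce^{-cn}$ of its unprimed version in $L^2$.

On $\calK_n$ we have $m^{(n)}(k)\ge ce^{-Cn^\gamma}$, and $\gamma<1$. The normalized vectors $x_k,v_k,u_k$ therefore also change by at most $Ce^{-cn}$ in $L^2$, for a smaller $c$. The squares of these changes have sum $o(1)$ over $\calK_n$, and each square is at most $C\zeta_k$. By the triangle inequality in $L^2$, and the corresponding bound for singular values in the case of (C3), properties (C1)--(C4) persist with new constants. The proof of Theorem \ref{th:suff} applies.
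\end{proof}

\subsection{Proof of the counterexamples}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sharp}}]
(a) Suppose that $\varphi\in L^2(f_W)$ is orthogonal to $e^{i\omega^Ts}$ for all $s\in\calD$. The Fourier transform of $\varphi f_W$ is real analytic and vanishes on an open set, so $\varphi=0$. Thus every $e^{i\omega^Tt}$, $t\in\R^d$, is a limit in $L^2(f_W)$ of combinations of these exponentials. Since $f_X$ and $f_Y$ are bounded by multiples of $f_W$, the same combinations recover $X(t)$ and $Y(t)$ under every $\beta$. The fields are ergodic, so $\beta=E\{X(0)Y(0)\}/E\{X(0)^2\}$ can be recovered from the data on $\calD$.

(b) Let $\xi_k,\xi_k'$ be independent standard normal vectors in $\R^2$, and let $\varphi_k(s)=(\cos ks,\sin ks)^T$. Put
\[
X(s)=\sum_{k\ge3}k^{-3}\xi_k^T\varphi_k(s),\qquad W(s)=\sum_{k\ge3}k^{-3}\sqrt{G_k}\,\xi_k'^T\varphi_k(s).
\]
The family consists of all sequences with $1\le G_k\le T_k=k\log^2k$ and $\sum1/G_k=\infty$. Observing the paths is the same as observing all pairs $(\xi_k,\beta\xi_k+\sqrt{G_k}\xi_k')$. For known $(G_k)$, GLS on the first $n$ pairs is conditionally unbiased, with conditional variance $(\sum_{k\le n}|\xi_k|^2/G_k)^{-1}\to0$ almost surely. So it is consistent.

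Now draw the $G_k$ independently and uniformly from $[1,T_k]$. We have $\sum E(1/G_k)=\sum\log T_k/(T_k-1)=\infty$. The terms $1/G_k$ are bounded and independent, so the drawn sequence lies in the family almost surely. With $T=T_k$, the vector $\sqrt{G_k}\xi_k'$ has the radial density
\[
p(r)=\frac1{2\pi(T-1)}\int_1^T\frac{e^{-r^2/(2G)}}G\,dG,\qquad p'(r)=-\frac{e^{-r^2/(2T)}-e^{-r^2/2}}{\pi(T-1)r}.
\]
For large $T$ we have $|p'(r)|\le CT^{-1}\min(r,1/r)e^{-r^2/(2T)}$. Restricting the integral to $G\ge2T/3$ gives $p(r)\ge cT^{-1}e^{-3r^2/(4T)}$ for all $r$. Restricting it to $G\ge r^2$ gives $p(r)\ge cT^{-1}\log(T/r^2)$ for $1\le r\le\sqrt T/2$. The Fisher information $\mathcal J_k=2\pi\int_0^\infty r\,p'(r)^2/p(r)\,dr$ is finite for every $k$, and for large $k$ it satisfies
\[
\mathcal J_k\le\frac CT\Big\{1+\int_1^{\sqrt T/2}\frac{dr}{r\log(T/r^2)}+\int_{\sqrt T/2}^\infty\frac{e^{-r^2/(4T)}}r\,dr\Big\}\le\frac{C\log\log T}T .
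\]
Hence $\sum\mathcal J_k<\infty$, and $\sum|\xi_k|^2\mathcal J_k<\infty$ almost surely. The squared Hellinger distance between this density and its shift by $\xi_k$ is at most $|\xi_k|^2\mathcal J_k/4$. By Kakutani's theorem, products of pairwise equivalent laws are equivalent when the squared Hellinger distances are summable. Applying this conditionally on $(\xi_k)$, the mixture laws for $\beta=0$ and $\beta=1$ are equivalent. An estimator consistent throughout the family would, by dominated convergence, be consistent under both mixtures. This is a contradiction.
\end{proof}

\end{document}
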